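\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{ex}[definition]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\ttau}{\widetilde\tau}
\def\cod{\operatorname{cod}}

\title{\bf On the non-simplicity of generalised concatenations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Oset Sinha, Ruas and
Wik Atique that a non-monic generalised concatenation $\{f,g\}$ is not
simple when the analytic stratum of $f$ is a point. We move $g$ by
linear maps of the target and show that the symmetries of $f$ and $g$
are too few to undo the motion. The only results quoted are Morin's
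normal forms and Mather's criterion for the stability of a multigerm.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 58K40 (primary),
32S05 (secondary).}
\footnotetext{Keywords: simple multigerms, stable maps, concatenations,
symmetries.}}

\section{Introduction}

Many multigerms $(\K^n,S)\to(\K^p,0)$, with $\K=\mathbb R$ or
$\mathbb C$, can be built by placing two stable germs at the same
point of the target. The monic and binary concatenations of Cooper,
Mond and Wik Atique \cite{CMW} are of this kind, and so are the
generalised concatenations of Oset Sinha, Ruas and Wik Atique
\cite{ORW1}. For the purposes of classification one wants to know which
of them are simple.

A multigerm $h$ is simple when finitely many $\mathcal A$-classes
contain all the multigerms that appear near $S$ in small deformations
of $h$. The main result of \cite{ORW2} on generalised concatenations
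(Corollary 4.14, with Proposition 4.11 and Corollary 4.13) says that if
$f$ and $g$ are stable, the analytic stratum of $f$ is a point and
$\{f,g\}$ is simple, then $g$ is a prism on a Morse function or an
immersion. The dimensions are $n=p\geq3$ or $n=p-1$. The proof in
\cite{ORW2} rests on Nishimura's bound for the multiplicity of a simple
multigerm \cite{nishimura}. It tests that bound against a list of types
of $f$ and $g$, and turns to the classification in \cite{wikatique} for
a case which the bound does not decide.

In this paper we prove the result directly. We need no bound on the
multiplicity, no tangent spaces to orbits and no classification of
unstable germs. One deformation serves for all $f$ and $g$, and the
argument also works for $n>p\geq3$.

Several of the ingredients have a history. Writing a stable germ as the
projection of the zero set of a versal deformation is due to Martinet
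\cite{martinet}. Symmetry groups of germs were studied by J\"anich
\cite{janich} and Wall \cite{wall}. The numbers $m-1$ and $3m-2$ found
below are known as the numbers of generators of the liftable vector
fields over minimal Morin germs, by work of Arnol'd \cite{arnold},
Holland and Mond \cite{HM}, and Houston and Littlestone \cite{HL}. Our
count of parameters leads to the same numerical condition as
Nishimura's bound (Remark \ref{comparison}), and the cross-ratio is
used in \cite{ORW2} for four lines in the plane. What we add is a short
derivation of the count from one first order expansion, which also
supplies a cross-ratio in every dimension $(p-1,p)$.

Section 2 fixes the notation and the normal forms. Section 3 describes
the linear part of a symmetry of a stable germ. In Section 4 we prove
the theorem (Theorem \ref{main} and Corollary \ref{concat}) and give
examples.

\section{Notation}

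Germs are smooth if $\K=\mathbb R$ and holomorphic if $\K=\mathbb C$,
and $n\geq p-1$. Submersive branches are disregarded. As in
\cite[Section 4]{ORW2}, all branches have corank at most $1$ and are of
type $A_k$ for some $k$. For $y\in\K^p$ and a given $m$ we put
$$P_y(x)=y_1+y_2x+\dots+y_{m-1}x^{m-2},\qquad
Q_y(x)=y_m+y_{m+1}x+\dots+y_{2m-1}x^{m-1}.$$
By Morin \cite{morin}, a stable branch of type $A_{m-1}$ is
$\mathcal A$-equivalent to the germ at $0$ of the projection
$\Gamma\to\K^p$ onto the variables $y$, where $\Gamma$ is the following
$n$-manifold. We attach two integers $c$ and $d$ to the branch.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Dimensions & Equations of $\Gamma$ & $c$ & $d$\\ \hline
$n\geq p$ & $x^m+q(z)=P_y(x)$ & $m-1$ & $m-1$\\ \hline
$n=p-1$ & $x^m=P_y(x),\quad Q_y(x)=0$ & $2m-1$ & $3m-2$\\ \hline
\end{tabular}
\end{center}

\noindent
Here $x\in\K$, $q$ is a non-degenerate quadratic form in
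$z\in\K^{n-p}$, and $1\leq c\leq p$. Solving the equations for $y_1$
(and $y_m$) gives the familiar normal forms. The analytic stratum of
the branch is $y_1=\dots=y_c=0$, and $c=1$ exactly when the branch is a
prism on a Morse function or an immersion.

Let $h=\{h_1,\dots,h_r\}$ have stable branches. For each $i$ choose
target coordinates in which $h_i$ has its normal form, and let
$\pi_i:\K^p\to\K^{c_i}$ be the differential at $0$ of the first $c_i$
of them. Put $\pi_h=(\pi_1,\dots,\pi_r)$ and $d(h)=\sum d_i$. Mather's
criterion \cite{mather} says that $h$ is stable if and only if $\pi_h$
is surjective. In that case the tangent space to the analytic stratum
of $h$ is $\ttau(h)=\ker\pi_h$, so $\cod\ttau(h)=\sum c_i$.

\begin{definition}
A symmetry of $h:(\K^n,S)\to(\K^p,0)$ is a pair of germs of
diffeomorphisms $(\varphi,\psi)$ such that $\psi\circ h=h\circ\varphi$
and $\varphi$ fixes each point of $S$. We write $G(h)\subset GL_p(\K)$
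for the group formed by the linear parts $d\psi(0)$.
\end{definition}

We say that a set of matrices \emph{depends on $d$ parameters} if it
lies in the image of a smooth map defined on an open subset of $\K^d$.
Such a set has measure zero if the matrices have more than $d$ entries.

\section{Symmetries of stable germs}

\begin{lem}\label{key}
Let $h$ be one of the normal forms, with $c>1$, and let $A\in G(h)$.
There are polynomials $a,\nu,\sigma$ in $x$, with $a(0)=0$ and
$a'(0)\neq0$, such that for all $v\in\K^p$
\begin{align}
P_{Av}(a(x))&\equiv\big(a(x)/x\big)^mP_v(x)+\nu(x)Q_v(x)
&&\bmod x^{m-1},\label{eqP}\\
Q_{Av}(a(x))&\equiv\sigma(x)Q_v(x)&&\bmod x^{m}.\label{eqQ}
\end{align}
When $n\geq p$, the term $\nu Q_v$ and the congruence \eqref{eqQ} are
omitted.
\end{lem}

\begin{proof}
Let $(\varphi,\psi)$ be a symmetry with $d\psi(0)=A$.

First suppose that $n=p-1$. Since $h$ is the projection to $y$, we have
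$\varphi(x,y)=(X(x,y),\psi(y))$ on $\Gamma$. Extend $X$ to a function
germ on $\K\times\K^p$ and put $a(x)=X(x,0)$. The vector
$\partial/\partial x$ is tangent to $\Gamma$ at $0$ and $d\varphi(0)$
multiplies it by $a'(0)$, so $a'(0)\neq0$. The two equations of
$\Gamma$ have independent differentials and $\varphi$ preserves
$\Gamma$. Hence there are function germs $\mu,\nu,\rho,\sigma$ of
$(x,y)$ such that
\begin{align*}
X^m-P_{\psi(y)}(X)&=\mu\cdot(x^m-P_y(x))-\nu\cdot Q_y(x),\\
Q_{\psi(y)}(X)&=\rho\cdot(x^m-P_y(x))+\sigma\cdot Q_y(x).
\end{align*}
Setting $y=0$ gives $\mu(x,0)=(a(x)/x)^m$ and $\rho(x,0)=0$.
Differentiating with respect to $y$ in the direction $v$, at $y=0$,
then gives
\begin{align*}
P_{Av}(a)&=\mu P_v+\nu Q_v+m\,a^{m-1}\partial_vX-x^m\partial_v\mu,\\
Q_{Av}(a)&=\sigma Q_v+x^m\partial_v\rho .
\end{align*}
These yield \eqref{eqP} and \eqref{eqQ} once $a$, $\nu(x,0)$ and
$\sigma(x,0)$ are replaced by Taylor polynomials. For $n=p$ the proof
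is the same with $Q$ deleted.

Now suppose that $n>p$, so that $m\geq3$ and $\varphi=(X,Z,\psi)$. The
critical set of $h$ is defined by the functions $x^m+q(z)-P_y(x)$, $z$
and $mx^{m-1}-P_y'(x)$, whose differentials are independent. As
$\varphi$ preserves this set, the components of $Z$ are combinations of
these functions, and so $Z(x,0,0)=O(x^{m-1})$. We repeat the argument
above with $z=0$. The new term $q(Z)$ is $O(x^{2m-2})$ at $y=0$, and
its $y$-derivatives there are $O(x^{m-1})$. We obtain $a'(0)\neq0$ and
$$P_{Av}(a)\equiv\mu P_v \bmod x^{m-1},\qquad
\mu\equiv(a/x)^m \bmod x^{m-2}.$$
Adding $\epsilon x^{m-1}$ to $a$ does not affect the first congruence,
and it changes $(a/x)^m$ by $m\,a'(0)^{m-1}\epsilon\,x^{m-2}$ modulo
$x^{m-1}$. A suitable $\epsilon$ gives \eqref{eqP}.
\end{proof}

\begin{coro}\label{params}
Let $h$ be a stable multigerm. For each $A\in G(h)$ we have
$\pi_hA=R(A)\pi_h$, where $R(A)$ is block diagonal with one block for
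each branch. The set of matrices $R(A)$ depends on $d(h)$ parameters.
\end{coro}

\begin{proof}
A symmetry of $h$ is a symmetry of each branch, so we may take $h$ to
be one of the normal forms. If $c=1$, then $A$ preserves the
discriminant $y_1=0$ and $R(A)$ is a scalar. If $c>1$, the entries of
$\pi_h(v)$ are the coefficients of $P_v$ (and $Q_v$). The substitution
$x\mapsto a(x)$ is invertible modulo any power of $x$, so \eqref{eqP}
and \eqref{eqQ} express $\pi_h(Av)$ linearly in terms of $\pi_h(v)$.
The matrix is a smooth function of $a\bmod x^m$, $\nu\bmod x^{m-1}$ and
$\sigma\bmod x^m$, which have $m-1$, $m-1$ and $m$ free coefficients.
Only $a$ occurs when $n\geq p$.
\end{proof}

\begin{coro}\label{eigen}
Let $n=p-1$ and let $f$ be stable with $\ttau(f)=\{0\}$. Then $G(f)$
has two linearly independent common eigenvectors $w_1,w_2$.
\end{coro}

\begin{proof}
The map $\pi_f$ is an isomorphism, and in the coordinates that it
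defines $A=R(A)$. If all the branches are immersions, then $G(f)$ is
diagonal. Otherwise take the block of a branch with $m\geq2$, and in it
the vectors given by $(P,Q)=(x^{m-2},0)$ and $(P,Q)=(0,x^{m-1})$. They
are eigenvectors by \eqref{eqP} and \eqref{eqQ}.
\end{proof}

\section{Simplicity of generalised concatenations}

\begin{teo}\label{main}
Suppose that $n\geq p\geq3$ or $n=p-1$. Let $h=\{f,g\}$ with $f$ and
$g$ stable, $\ttau(f)=\{0\}$ and $e=\cod\ttau(g)\geq2$. Then $h$ is not
simple.
\end{teo}

\begin{proof}
Consider the deformation $h_B=\{f,B^{-1}\circ g\}$, with
$B\in GL_p(\K)$. We show that the $B$ for which $h_B$ lies in a given
$\mathcal A$-class form a set of measure zero. Finitely many such sets
cannot cover a neighbourhood of the identity, so this proves the
theorem. Since $S$ has finitely many permutations, it is enough to
consider equivalences which fix each point of $S$.

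Let such an equivalence take $h_B$ to $h_{B'}$, and let $A$ be its
linear part in the target. Then $A\in G(f)$ and
$C=B'AB^{-1}\in G(g)$, so by Corollary \ref{params}
$$\pi_gB'=\pi_g\,CBA^{-1}=R(C)\,(\pi_gB)\,A^{-1}.$$
As $g$ is stable, $B\mapsto\pi_gB$ is a linear surjection from the
$p\times p$ matrices to the $e\times p$ matrices. It therefore suffices
to prove that, for each $e\times p$ matrix $T$, the set
$$\Omega=\{R(C)\,TA^{-1}\ :\ C\in G(g),\ A\in G(f)\}$$
has measure zero. Since $\pi_f$ is an isomorphism, Corollary
\ref{params} shows that the group $G(f)$ depends on $d(f)$ parameters.
Hence $\Omega$ depends on $d(f)+d(g)$ parameters.

\smallskip
1) If $n\geq p\geq3$, every branch has $d=c$. Thus
$d(f)+d(g)=p+e<pe$, because $(p-1)(e-1)>1$.

\smallskip
2) If $n=p-1$ and $e\geq3$, every branch has $d<\frac32c$. Thus
$d(f)+d(g)<\frac32(p+e)\leq pe$, because $p\geq e\geq3$.

\smallskip
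3) If $n=p-1$ and $e=2$, then $g$ consists of two immersions, since
every branch has odd $c$. So $R(C)$ is diagonal. Let $(t_{ij})$ be the
$2\times2$ matrix with columns $Tw_1$ and $Tw_2$, where $w_1,w_2$ come
from Corollary \ref{eigen}. Replacing $T$ by $R(C)TA^{-1}$ rescales the
rows and the columns of $(t_{ij})$, and so multiplies $t_{11}t_{22}$
and $t_{12}t_{21}$ by the same factor. Hence $\Omega$ lies in a quadric
$\alpha\,t_{11}t_{22}=\beta\,t_{12}t_{21}$ with
$(\alpha,\beta)\neq(0,0)$. This is a proper algebraic subset, because
$w_1$ and $w_2$ are independent.

\smallskip
In all three cases $\Omega$ has measure zero.
\end{proof}

The case $e=2$ contains \cite[Proposition 4.11]{ORW2}. To state the two
corollaries drawn there, recall from \cite{ORW1} that a generalised
concatenation is a multigerm $\{f,g\}$ in which $f$ is an $s$-parameter
stable unfolding of a germ of finite $\mathcal A_e$-codimension, and
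$g=Id_{\K^{p-s}}\times\overline g$ with $\overline g$ stable. It is
called non-monic when $g$ is neither a prism on a Morse function nor an
immersion.

\begin{coro}\label{concat}
Suppose that $n\geq p\geq3$ or $n=p-1$. If $f$ and $g$ are stable,
$\ttau(f)=\{0\}$ and $\{f,g\}$ is simple, then $g$ is a prism on a
Morse function or an immersion. In particular, no non-monic generalised
concatenation $\{f,g\}$ with $\ttau(f)=\{0\}$ is simple.
\end{coro}

\begin{proof}
Theorem \ref{main} gives $\cod\ttau(g)=1$, so $g$ has a single branch,
and that branch has $c=1$. Both members of a generalised concatenation
are stable.
\end{proof}

\begin{ex}
\begin{enumerate}
\item[i)] Let $f$ be the cross-cap $(x,u)\mapsto(x^2,-ux,u)$, and let
$g$ consist of the planes $y_1=y_3$ and $y_1=\lambda y_3$, with
$\lambda\neq0,1$. Then $w_1$ spans the double line of $f$, $w_2$ spans
the image of $df(0)$, and the cross-ratio
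$t_{11}t_{22}/t_{12}t_{21}$ equals $\lambda$. This is the case for
which \cite{ORW2} appeals to \cite{wikatique}.

\item[ii)] The condition $p\geq3$ cannot be dropped when $n=p$. For
$n=p=e=2$ we have $d(f)+d(g)=pe$, and the pair of cusps
$\{(x^3+xy,y),(x,y^3+xy)\}$ is simple \cite{ORW1,ORW2}.
\end{enumerate}
\end{ex}

\begin{rem}\label{comparison}
Let $r$ be the number of branches of $h=\{f,g\}$. When $n=p$ or
$n=p-1$, the inequality $pe\leq d(f)+d(g)$ is a rearrangement of
Nishimura's bound
$$m_0(h)\leq\frac{p^2+(n-1)r}{n(p-n)+n-1},$$
where $m_0(h)$ is the sum of the integers $m$ of the branches. It holds
for four lines in the plane and for a cross-cap with two planes, which
is why case 3) uses a cross-ratio in place of a count.
\end{rem}

\end{document}
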